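\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Gamma variation of small ball probabilities: optimal conditions for
random series, and Gaussian measures in $L^{p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S=\sum_{i\geq1}\lambda_iZ_i$, where the $\lambda_i$ are positive weights
and the $Z_i$ are independent copies of $Z\geq0$. Starting from Lifshits'
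saddlepoint formula, Mas proved that $\PP(S\leq\cdot)$ is Gamma-varying at $0$
when $\EE Z^3<\infty$ and the law of $Z$ behaves polynomially at $0$. We find
the optimal form of this theorem. Under the same assumption at $0$, Gamma
variation holds for all weights if and only if $\EE[Z^2;Z\leq x]$ is a doubling
function of $x$, and the same is true of Lifshits' formula. The assumption at
$0$ is itself necessary if either conclusion is to survive a small relative
perturbation of $Z$. We then prove Gamma variation for every
infinite-dimensional Gaussian measure in $L^p$, $1<p<\infty$, around every
point of its support. For $p=1$ it holds for centered balls and may fail for
shifted ones. For the supremum norm it may fail for centered balls. As an
application we obtain the exact asymptotic minimax risk in pointwise regression
for functional data.
\end{abstract}

\section{Preliminaries}

This section presents in turn the small ball problem, de Haan's class and the
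regression model. The main results are in Section 2, examples and
counterexamples in Section 3, and most proofs in Section 4.

\subsection{Small ball problems and the saddlepoint formula}

Let $S\geq0$ be a nonconstant random variable, $F(r)=\PP(S\leq r)$ and
$\Lambda(\gamma)=\EE e^{-\gamma S}$. For $\gamma>0$ let $\PP_\gamma$ be the
probability with density $e^{-\gamma S}/\Lambda(\gamma)$, with expectation
$\EE_\gamma$ and variance $\VV_\gamma$. When
$\operatorname{ess\,inf}S<r<\EE S\leq\infty$, the equation $\EE_\gamma S=r$
defines a smooth decreasing function $\gamma=\gamma(r)$. If $F$ is positive on
$(0,\infty)$, then $\gamma(r)\to\infty$ as $r\to0$. Set
\[
T=\gamma(S-r),\qquad V=\VV_\gamma T,\qquad
R(r)=\sqrt{2\pi V}\;\EE_\gamma[e^{T};T\leq0].
\]
For every real $x$,
\begin{equation}\label{tilt}
F(r+x/\gamma)=e^{\gamma r}\Lambda(\gamma)\,\EE_\gamma[e^{T};T\leq x].
\end{equation}
The \emph{saddlepoint formula} is the statement that $R(r)\to1$ as $r\to0$,
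that is,
\begin{equation}\label{saddle}
F(r)\sim\frac{e^{\gamma r}\Lambda(\gamma)}{\sqrt{2\pi V}}
=\frac{\sqrt{-\gamma'(r)}}{\sqrt{2\pi}\,\gamma(r)}
\exp\Big[-\int_r^{\EE S}\gamma(s)\,ds\Big].
\end{equation}
The two expressions agree because $\gamma'=-1/\VV_\gamma S$, and because
$\gamma r+\log\Lambda(\gamma)$ has derivative $\gamma$ in $r$ and tends to $0$
with $\gamma$.

Our first object is the series
\begin{equation}\label{series}
S=\sum_{i=1}^{\infty}\lambda_iZ_i .
\end{equation}
Throughout, the $Z_i$ are independent copies of a nonconstant $Z\geq0$ such
that $G(r)=\PP(Z\leq r)>0$ for all $r>0$. A positive nonincreasing sequence
$(\lambda_i)$ is called \emph{admissible} if $S<\infty$ almost surely. Then $F$
is positive on $(0,\infty)$. The basic example is the squared norm of a
Karhunen--Lo\`eve expansion with i.i.d.\ scores.

Formula (\ref{saddle}) was found by Sytaya (1974) for squared Gaussian
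variables. Lifshits (1997), developing an idea of Davis and Resnick (1991),
proved it when $Z$ has a finite variance and $G$ behaves polynomially at $0$.
Rozovsky (2007) weakened the moment assumption to a condition of Feller's type.
He later gave sufficient conditions for laws which decrease slowly or quickly
at $0$ (2016, 2018b), and obtained minimal moment assumptions for a restricted
class of weights (2018a). We refer to Nazarov and Petrova (2023) for a survey.
We ask here for conditions on $Z$ which are necessary as well as sufficient.

Our second object is $S=\Vert X-x_0\Vert^p$, where $X$ is Gaussian in $L^p$.
Unless $p=2$, this is in general not a sum of independent terms. For centered
balls in an arbitrary norm, Mourtada (2026) determines the logarithm of the
small ball probability up to constant factors in its value and in the radius.
The property studied here concerns ratios of the probabilities themselves, and
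such estimates do not decide it.

\subsection{The class $\Gamma_0$}

The following version at $0$ of the class of de Haan (1971) is the one used by
Mas (2012). See Bingham, Goldie and Teugels (1987) for the general theory.

\begin{definition}
A distribution function $F$, positive exactly on $(0,\infty)$, belongs to
$\Gamma_0$ if there is a continuous nondecreasing function $\rho>0$ with
$\rho(0+)=0$, called an auxiliary function, such that
\begin{equation}\label{gamma}
\lim_{s\downarrow0}\frac{F(s+x\rho(s))}{F(s)}=e^{x}\qquad(x\in\RR).
\end{equation}
\end{definition}

Relation (\ref{gamma}) means that the minimum of $n$ independent copies of $S$
has a limit law of Gumbel type. It forces $s+x\rho(s)\geq0$ for each $x$ and
small $s$, hence $\rho(s)/s\to0$. Therefore $F$ is rapidly varying:
\begin{equation}\label{rapid}
\lim_{s\downarrow0}F(ts)/F(s)=\infty\qquad(t>1).
\end{equation}
Davis and Resnick (1991) obtained the Gumbel limit for (\ref{series}) under
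regularity assumptions on $Z$ and on the weights. The main theorem of Mas
(2012), which we improve, gives $F\in\Gamma_0$ with $\rho=1/\gamma$ for all
summable weights, when $G$ satisfies Lifshits' condition and $\EE Z^3<\infty$.
That paper also raises the question of an extension to $l_p$ and to other
Banach spaces.

\subsection{The regression model for functional data}

We observe $n$ independent copies of $(X,y)$, where $X$ takes values in a
separable normed space and
\begin{equation}\label{model}
y=\psi(X)+\varepsilon .
\end{equation}
The noise is independent of $X$, centered and of finite variance. As in Mas
(2012), it has a density which satisfies
\begin{equation}\label{hell}
\int\big(\sqrt{p_\varepsilon(t)}-\sqrt{p_\varepsilon(t+u)}\big)^2dt\leq p_*u^2
\qquad(u\in\RR).
\end{equation}
The goal is to estimate $\psi(x_0)$. Mas showed that polynomial rates cannot be
attained. Minimax rates in related models were obtained by Chagny and Roche
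(2014) and Meister (2016).

\section{Main results}

\subsection{Optimal conditions for random series}

Let $U(x)=\EE[Z^2;Z\leq x]$, and consider the conditions
\begin{align*}
\HH_1:&\quad \limsup_{r\to0}G(2r)/G(r)<\infty,\\
\HH_2:&\quad \limsup_{r\to0}G(br)/G(r)<1\quad\text{for some }b\in(0,1),\\
\HH_3:&\quad \limsup_{x\to\infty}U(2x)/U(x)<\infty .
\end{align*}
The first two form Lifshits' condition at $0$. The third replaces the moment
assumption. It does not imply that any moment of $Z$, or even of
$\log(1+Z)$, is finite.

\begin{theorem}\label{main}
Let $S$ be given by (\ref{series}).

\textbf{Part I.} If $\HH_1$, $\HH_2$ and $\HH_3$ hold, then for every
admissible sequence $F\in\Gamma_0$ with auxiliary function $\rho=1/\gamma$, and
(\ref{saddle}) holds.

\textbf{Part II.} Suppose that $\HH_1$ holds and that $\HH_2$ or $\HH_3$ fails.
Then there is an admissible sequence for which (\ref{gamma}) fails for every
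positive function $\rho$, and an admissible sequence for which (\ref{saddle})
fails.

\textbf{Part III.} Suppose that $\HH_1$ fails, and let $\eta>0$. Then the
conclusion of Part II holds for some $\widetilde Z$ such that
$Z\leq\widetilde Z\leq(1+\eta)Z$.
\end{theorem}

If $Z\leq\widetilde Z\leq(1+\eta)Z$, then
\[
G\Big(\frac{r}{1+\eta}\Big)\leq\widetilde G(r)\leq G(r),\qquad
U\Big(\frac{x}{1+\eta}\Big)\leq\widetilde U(x)\leq(1+\eta)^2U(x).
\]
Each of the three conditions therefore passes from $Z$ to $\widetilde Z$. This
gives a characterization with no further assumption on $Z$.

\begin{corollary}\label{cor}
Fix $\eta>0$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $Z$ satisfies $\HH_1$, $\HH_2$ and $\HH_3$.
\item[(ii)] $F\in\Gamma_0$ for every convergent series
$\sum\lambda_i\widetilde Z_i$ with $Z\leq\widetilde Z\leq(1+\eta)Z$.
\item[(iii)] Formula (\ref{saddle}) holds for every such series.
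\end{enumerate}
Under $\HH_1$ the equivalence also holds with $\eta=0$.
\end{corollary}

Part I is proved by the method of the works cited above, namely a local limit
theorem under $\PP_\gamma$. The main point is that the conditions it leads to
are exactly the right ones.

\subsection{Gaussian framework}

In the next theorem nothing is assumed on the covariance beyond infinite rank,
and the center need not belong to the Cameron--Martin space.

\begin{theorem}\label{gauss}
Let $1\leq p<\infty$, and let $X$ be a centered Gaussian element of a separable
space $L^p(m)$, with infinite-dimensional support. Let $x_0$ be any point of
the support if $p>1$, and $x_0=0$ if $p=1$. Set $S=\Vert X-x_0\Vert^p$. Then
$F\in\Gamma_0$ with auxiliary function $\rho=1/\gamma$, and (\ref{saddle})
holds up to absolute constants:
\begin{equation}\label{const}
\frac{\sqrt{2\pi}}{8}\leq\liminf_{r\to0}R(r)\leq\limsup_{r\to0}R(r)\leq\sqrt{2\pi}.
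\end{equation}
If $p=2$, then $R(r)\to1$.
\end{theorem}

The theorem covers $l_p$ and the Sobolev spaces $W^{k,p}$, which embed
isometrically in an $L^p$ space. The Hilbert case belongs to Sytaya's theory and
is included for comparison; for the weaker property (\ref{rapid}) in that case
see also Lambley, Sullivan and Taylor (2026). Proposition \ref{counter} below
shows that none of the restrictions on $p$ can be removed.

\subsection{Exact minimax risk in regression}

For $0<\beta\leq1$ and $L>0$, let $\mathcal E$ be the class of functions such
that $|\psi|\leq1$ and $|\psi(x)-\psi(x')|\leq L\Vert x-x'\Vert^\beta$. Set
$F_{x_0}(h)=\PP(\Vert X-x_0\Vert\leq h)$ and
\[
\mathcal R_n=\inf_{\widehat\psi}\sup_{\psi\in\mathcal E}
\EE\big(\widehat\psi-\psi(x_0)\big)^2,\qquad
h_n=\inf\{h>0:nh^{2\beta}F_{x_0}(h)\geq1\}.
\]

\begin{theorem}\label{reg}
If $F_{x_0}$ is positive on $(0,\infty)$ and satisfies (\ref{rapid}), then in
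model (\ref{model})
\[
\mathcal R_n\sim L^2h_n^{2\beta}.
\]
In particular this holds whenever a power of $\Vert X-x_0\Vert$ is covered by
Part I of Theorem \ref{main} or by Theorem \ref{gauss}.
\end{theorem}

For Brownian motion in $L^2[0,1]$ one has $\log F_0(h)\sim-1/(8h^2)$, so that
$\mathcal R_n\sim L^2(8\log n)^{-\beta}$ at $x_0=0$.

\begin{proof}
We have $h_n\to0$. Let $h=th_n$. By (\ref{rapid}), $nh^{2\beta}F_{x_0}(h)$
tends to $\infty$ if $t>1$ and to $0$ if $t<1$.

Take $t>1$. Let $N$ be the number of design points within distance $h$ of
$x_0$. Let $\widehat\psi$ be the mean of their responses, or $0$ if $N=0$. Its
risk is at most $L^2h^{2\beta}+(2\EE\varepsilon^2+1)\EE(N+1)^{-1}$, and
$\EE(N+1)^{-1}\leq1/(nF_{x_0}(h))=o(h^{2\beta})$.

Take $t<1$ and apply the two-point method (Tsybakov, 2009, Chapter 2) to
$\psi_\pm(x)=\pm L(h^\beta-\Vert x-x_0\Vert^\beta)_+$. These functions lie in
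$\mathcal E$ for large $n$. By (\ref{hell}), the squared Hellinger distance
between the laws $P_\pm$ of the sample is at most
$4p_*L^2nh^{2\beta}F_{x_0}(h)\to0$. With $a=Lh^\beta$, the mean of the two
risks of any estimator is at least
\[
\frac12\int\big[(\widehat\psi-a)^2+(\widehat\psi+a)^2\big]\min(dP_+,dP_-)
\geq a^2(1-o(1)).
\]
It remains to let $t\to1$.
\end{proof}

\section{Complementary facts}

We first locate $\HH_3$ among the usual conditions. Since
$U(2x)\leq U(x)+4x^2\PP(Z>x)$, it follows from Feller's condition
$x^2\PP(Z>x)=O(U(x))$, and in particular from $\EE Z^2<\infty$. It also holds
whenever $Z$ has an eventually nonincreasing density, for then
$U(2x)\leq9U(x)$ for large $x$. The tail $\PP(Z>x)=1/\log x$ is thus allowed,
although it violates Feller's condition.

On the other hand, no moment of order less than $2$ is sufficient. Mix an
exponential law with atoms at $x_k=2^{2^k}$ of masses proportional to
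$k!\,x_k^{-2}$. Then $\HH_1$ and $\HH_2$ hold and $\EE Z^\alpha<\infty$ for all
$\alpha<2$, but $U(x_k)/U(x_k/2)\to\infty$.

The perturbation in Part III cannot be dispensed with. Let $Z=g^{-2}$ with $g$
standard normal. This law is stable, so $S$ is distributed as a multiple of
$Z$. From $G(r)\sim\sqrt{2r/\pi}\,e^{-1/(2r)}$ and
$\EE e^{-\gamma Z}=e^{-\sqrt{2\gamma}}$ one checks (\ref{saddle}) and
(\ref{gamma}), although $\HH_1$ fails.

Finally, Theorem \ref{gauss} is sharp in three respects.

\begin{proposition}\label{counter}
In each of the following cases there are a centered Gaussian element $X$ with
infinite-dimensional support and a point $x_0$ of the support with the stated
property.
\begin{enumerate}
\item[(i)] In $L^1[0,1]$, (\ref{gamma}) fails for $S=\Vert X-x_0\Vert$.
\item[(ii)] In $c_0$, with $x_0=0$, (\ref{gamma}) fails for
$S=\Vert X\Vert_\infty$.
\item[(iii)] In $l_p$, for any $p\in[1,\infty)$ other than $2$,
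(\ref{saddle}) fails for $S=\Vert X-x_0\Vert^p$.
\end{enumerate}
\end{proposition}

\subsection{Conclusion and perspectives}

For random series, Gamma variation and the saddlepoint formula hold for all
weights under the same conditions. For Gaussian measures with arbitrary centers
they separate: the first always holds exactly when $1<p<\infty$, the second
only when $p=2$ among finite exponents. Two questions are not settled here. We
have no criterion for a single unperturbed law which violates $\HH_1$. We also
do not know whether $R(r)\to1$ for all centered Gaussian balls in $L^p$ when
$p\neq2$.

\section{Proofs}

The letters $c$ and $C$ denote positive constants which may change from line to
line.

\subsection{Proof of Theorem \ref{main}, Part I}

For $\theta>0$ let $Y_\theta$ have the law of $\theta Z$ under the probability
with density proportional to $e^{-\theta Z}$, and let $v(\theta)$ be its
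variance. Under $\PP_\gamma$, the variable $\gamma S$ is a sum of independent
terms distributed as $Y_{\gamma\lambda_i}$. Note that $\HH_1$ gives constants
$D,\nu\geq1$ such that
\begin{equation}\label{poly}
G(ty)\leq Dt^\nu G(y)\qquad(t\geq1,\ y>0).
\end{equation}

\begin{lemma}\label{one}
\begin{enumerate}
\item[(a)] For $\theta\leq1$, $v(\theta)\geq c\,\EE Y_\theta^2$.
\item[(b)] Under $\HH_1$, $\sup_{\theta>0}\EE e^{Y_\theta/2}<\infty$.
\item[(c)] Under $\HH_1$ and $\HH_2$, $\inf_{\theta\geq1}v(\theta)>0$, and for
$0<t_1<t_2$,
\[
\limsup_{\theta\to\infty}\ \max_{t_1\leq|t|\leq t_2}|\EE e^{itY_\theta}|<1 .
\]
\item[(d)] Under $\HH_1$, $\HH_2$ and $\HH_3$,
$\EE Y_\theta^3\leq Cv(\theta)$ for all $\theta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $z>0$ with $\PP(Z>2z)>0$. Writing the variance by means of an
independent copy gives
\[
v(\theta)\geq\tfrac14\,\PP(Y_\theta\leq\theta z)\,
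\EE[Y_\theta^2;Y_\theta>2\theta z].
\]
The probability is at least $e^{-z}G(z)$. The expectation is at least
$c\theta^2$, while the rest of $\EE Y_\theta^2$ is at most $4z^2\theta^2$.

(b) We have $\EE e^{-\theta Z}\geq e^{-1}G(1/\theta)$. By (\ref{poly}),
\[
\EE e^{-\theta Z/2}\leq\sum_{k\geq1}e^{-(k-1)/2}G(k/\theta)\leq CG(1/\theta).
\]

(c) By (b) the laws of the $Y_\theta$ are tight. Let $\mu$ be a weak limit
along a sequence $\theta\to\infty$. For $0<y\leq1$, the bounds just proved show
that $\PP(Y_\theta\leq y)$ lies between two constant multiples of
$G(y/\theta)/G(1/\theta)$. Hence $\mu[0,y]>0$ by $\HH_1$, and $\mu\{0\}=0$ by
iteration of $\HH_2$. The support of $\mu$ thus accumulates at $0$, and is
contained in no arithmetic progression. So $\mu$ has a positive variance and
$|\widehat\mu(t)|<1$ for $t\neq0$. Both claims follow by compactness, since $v$
is continuous and positive.

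(d) By (b) and (c) only small $\theta$ need be considered. By $\HH_3$, the
ratio $U(k/\theta)/U(1/\theta)$ is then bounded by a fixed polynomial in $k$.
Hence
\[
\EE Y_\theta^3\leq C\theta^2\sum_{k\geq1}ke^{-k}U(k/\theta)
\leq C\theta^2U(1/\theta)\leq C\,\EE Y_\theta^2,
\]
and (a) applies.
\end{proof}

Let $\varphi(t)=\EE_\gamma e^{itT}$. The next lemma is the classical smoothing
argument for local limit theorems; see Stone (1965).

\begin{lemma}\label{llt}
Let $F$ be positive on $(0,\infty)$. Suppose that, as $\gamma\to\infty$, we have
$V\to\infty$ and
\begin{equation}\label{fourier}
\int_{|t|\leq t_2\sqrt V}\big|\varphi(t/\sqrt V)-e^{-t^2/2}\big|\,dt\to0
\quad\text{for every }t_2>0 .
\end{equation}
Then (\ref{saddle}) holds and $F\in\Gamma_0$ with $\rho=1/\gamma$.
\end{lemma}

\begin{proof}
Let $\mu_\gamma=\sqrt{2\pi V}\,\PP_\gamma(T\in\cdot)$. Fix a continuous
integrable function $k>0$ whose Fourier transform has compact support, for
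instance a sum of two Fej\'er kernels without common zeros. Fourier inversion
and (\ref{fourier}) give
\[
\int e^{iux}k(x)\,\mu_\gamma(dx)\to\int e^{iux}k(x)\,dx,\qquad
\sup_y\int k(x-y)\,\mu_\gamma(dx)=O(1).
\]
By L\'evy's continuity theorem, $\mu_\gamma$ tends vaguely to Lebesgue measure.
Its mass on unit intervals is uniformly bounded. Therefore
$\int_{(-\infty,x]}e^{u}\mu_\gamma(du)\to e^x$ for every $x$, and (\ref{tilt})
gives both claims.
\end{proof}

We check these assumptions. By Lemma \ref{one}(c),
$V=\sum v(\gamma\lambda_i)\to\infty$. By Lemma \ref{one}(d) and Lyapunov's
theorem, $\varphi(t/\sqrt V)\to e^{-t^2/2}$. Let $\Delta_i$ be the difference
of two independent copies of $Y_{\gamma\lambda_i}$, and set
\[
\Phi(t)=\sum_i\EE(1-\cos t\Delta_i)
=\sum_i\big(1-|\EE e^{itY_{\gamma\lambda_i}}|^2\big).
\]
Then $|\varphi|\leq e^{-\Phi/2}$. Since $1-\cos x\geq x^2/2-|x|^3/6$, Lemma
\ref{one}(d) provides $t_1>0$, independent of $\gamma$, such that
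\[
\Phi(t)\geq Vt^2/2\qquad(|t|\leq t_1).
\]
Dominated convergence now proves (\ref{fourier}) for $t_2\leq t_1$.

For higher frequencies we use, in the manner of Hal\'asz (1977), the inequality
$\Phi(t-s)\leq2\Phi(t)+2\Phi(s)$. Let $I$ be a closed interval of length $t_1$,
and let $s$ minimize $\Phi$ on $I$. For $t\in I$ we get
$\Phi(t)\geq\Phi(t-s)/4\geq V(t-s)^2/8$. Hence
$\int_Ie^{-\Phi/4}\leq C/\sqrt V$, and
\[
\sqrt V\int_{t_1\leq|t|\leq t_2}|\varphi(t)|\,dt
\leq C\,\frac{t_2}{t_1}\max_{t_1\leq|t|\leq t_2}e^{-\Phi(t)/4}.
\]
The right side tends to $0$ by Lemma \ref{one}(c), because
$\gamma\lambda_i\to\infty$ for each $i$. This proves (\ref{fourier}) and Part I.

\subsection{Proof of Theorem \ref{main}, Parts II and III}

All our counterexamples are built in the same way. We say that $S$ has a
\emph{$\Gamma$-defect} at $s>0$ if one of the following holds, where $0<h<s$:
\begin{gather}
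F(2s)<2F(s);\label{d1}\\
F(s)<1.2\,F(s-h)\quad\text{and}\quad F(s+h)>1.3\,F(s);\label{d2}\\
F(s)>1.3\,F(s-h)\quad\text{and}\quad F(s+h)<1.2\,F(s).\label{d3}
\end{gather}
For $\kappa>1$, we say that $S$ has a \emph{$\kappa$-defect} at $s$ if $R(s)$
is defined and lies outside $[1/\kappa,\kappa]$.

For a fixed $\kappa$, formula (\ref{saddle}) excludes $\kappa$-defects at small
points. Likewise (\ref{gamma}), with any $\rho>0$, excludes $\Gamma$-defects at
small points. Indeed (\ref{rapid}) rules out (\ref{d1}). Moreover, for small
$s$, the ratios $F(s)/F(s-h)$ and $F(s+h)/F(s)$ both exceed $1.2$ if
$h\geq\rho(s)\log1.25$, and are both less than $1.3$ otherwise.

\begin{lemma}\label{glide}
Fix one kind of defect. Suppose that variables $S^{(k)}\geq0$ can be built
successively so that $S^{(k)}$ has a defect in $(0,1/k)$ and is as close as we
wish to $S^{(k-1)}$ in probability. Then they can be made to converge almost
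surely to a finite variable which has defects at arbitrarily small points.
\end{lemma}

\begin{proof}
Having a defect in $(0,1/k)$ is an open property for convergence in law. To see
this, move $s$ slightly to the right. By right continuity the strict
inequalities persist, and the points involved may be taken to be continuity
points of $F$. For $\kappa$-defects, note also that convergence in law implies
locally uniform convergence of $\Lambda$ and its derivatives on $(0,\infty)$,
hence convergence of $\gamma(s)$ and $V$.

The defect of $S^{(k)}$ therefore persists within some distance $\epsilon_k$ of
$S^{(k)}$, for the metric $\EE\min(1,|S-S'|)$. Take the $j$th step shorter than
$2^{-j}\min(1,\epsilon_1,\dots,\epsilon_{j-1})$.
\end{proof}

In this subsection $\kappa=1.4$. Each step begins by appending one very small
weight which is a power of $2$, so that the final sequence is infinite. We then
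have a finite sum $S_d=\sum_{i\leq d}\lambda_iZ_i$, with distribution function
$F_d$. It suffices to produce each kind of defect at an arbitrarily small
point, either for $S_d$ itself or after adding an arbitrarily small block of
terms with weights below $\lambda_d$. We shall use
\begin{equation}\label{sand}
G\Big(\frac{s}{\lambda_1+\dots+\lambda_d}\Big)^d\leq F_d(s)
\leq G\Big(\frac{s}{\lambda_d}\Big)^d .
\end{equation}

\paragraph{The case where $\HH_1$ fails.}
Choose an integer $m\geq0$ with $2^{-m}\leq\eta$. When $2^j<Z\leq2^{j+1}$, let
$\widetilde Z$ be $Z$ rounded up to a multiple of $2^{j-m}$. Let
$\widetilde Z=0$ when $Z=0$. Then $Z\leq\widetilde Z\leq(1+\eta)Z$, and
$\widetilde G=G$ at powers of $2$. Let
$S_d=\sum_{i\leq d}\lambda_i\widetilde Z_i$, all weights being powers of $2$.

There is a sequence $x\to0$ of powers of $2$ such that $G(x)/G(2x)\to0$. Set
$h=2^{-m}\lambda_dx$ and $\gamma=1/h$. As $\gamma\lambda_ix$ does not depend on
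$x$,
\[
\PP_\gamma(\widetilde Z_i\leq x)\leq e^{2\gamma\lambda_ix}G(x)/G(2x)\to0 .
\]
If all the $\widetilde Z_i$ exceed $x$, then $S_d$ is a positive multiple of
$h$. Also $S_d\to0$ in $\PP_\gamma$-probability. So for any
$\epsilon\in(0,\EE S_d)$,
\[
\sum_{0<jh<\epsilon}e^{-j}\,\PP(S_d=jh)\sim\Lambda(\gamma)
=\int_0^\infty e^{-u}F_d(uh)\,du\geq(1-e^{-1})\sum_{j\geq0}e^{-j}F_d(jh).
\]
Since $1-e^{-1}>1/2$, some $s\in(0,\epsilon)$ satisfies $F_d(s)\geq2F_d(s-)$.
This gives (\ref{d3}) for a small enough increment. It also gives
$R(s)\geq2R(s-)$, hence a $\kappa$-defect at $s$ or just below $s$. Part III is
proved.

\paragraph{The case where $\HH_1$ holds and $\HH_2$ fails.}
There are $x_k\to0$ such that $G(x_k/k^2)>(1-1/k)G(x_k)$. With $s_k=x_k/k$ we
get $G(ys_k)/G(s_k)\to1$ for every $y>0$. By (\ref{sand}),
$F_d(2s_k)/F_d(s_k)\to1$, which gives (\ref{d1}).

Take now $\gamma=1/s_k$. For $i\leq d$, the law of $Y_{\gamma\lambda_i}$ gives
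a vanishing mass to each compact subset of $(0,\infty)$. By Lemma \ref{one}(b),
$Y_{\gamma\lambda_i}\to0$ in $L^2$. At the point $r=\EE_\gamma S_d$, which
tends to $0$, we thus have $R(r)\leq\sqrt{2\pi V}\to0$.

\paragraph{The case where $\HH_1$ and $\HH_2$ hold and $\HH_3$ fails.}
We first select scales by an exponential variant of P\'olya peaks. The function
$U$ is upper semicontinuous and $U(x)\leq x^2$. Hence $U(x)e^{-\theta x}$
attains its maximum at some $x=x(\theta)$. If $\theta x(\theta)\leq L_0$ for
all small $\theta$, then $U(2L_0/\theta)\leq e^{2L_0}U(L_0/\theta)$, which is
$\HH_3$. So along some sequence $\theta\to0$ we have
\begin{equation}\label{peak}
L:=\theta x\to\infty,\qquad U(yx)\leq U(x)e^{L(y-1)}\quad(y\geq0).
\end{equation}
Limits below are taken along this sequence.

\medskip\noindent\emph{A $\Gamma$-defect.}
By (\ref{sand}), $F_d$ satisfies (\ref{poly}) with other constants, again
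called $D$ and $\nu$. Fix $\delta\in(0,1/8)$ with $(1-4\delta)^{-\nu}<1.1$.
There are arbitrarily small $a>0$ with
\begin{equation}\label{a}
F_d(a)\leq1.1\,F_d((1-4\delta)a),
\end{equation}
since iterating the opposite inequality would contradict (\ref{poly}).

Set $n=4D(2/\delta)^\nu$, $M=\lceil nx^2/U(x)\rceil$ and $Y=Z/x$. By
(\ref{peak}),
\begin{equation}\label{levy}
M\,\EE[Y^2;Y\leq y]\leq(n+1)e^{L(y-1)},\qquad M\,\EE[Y^2;Y\leq1]\geq n .
\end{equation}
Let $W$ be the sum of $M$ independent copies of $Y$, independent of $S_d$. Put
$q=\PP(Y\leq1/2)$, which tends to $1$, and $w=M\,\EE[Y\mid Y\leq1/2]$. Write
\[
q^{-M}\,\PP(W-w\in\cdot)=\mu_0+\mu_1,
\]
where $\mu_0$ comes from the event that all $M$ terms are at most $1/2$. Then
$\mu_0$ is a centered probability measure, with variance $O(e^{-L/2})$ by
(\ref{levy}).

Let $\ell=L+1$, $A=\EE[e^{-\ell Y}\mid Y\leq1/2]$ and
$B=q^{-1}\EE[e^{-\ell Y};Y>1/2]$. Since $\ell/x\to0$, we have $A\to1$. The
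inequality $e^{-u}\leq1-u+u^2/2$ for $u\geq0$ gives
\[
\int e^{-\ell u}\mu_0(du)=e^{\ell w}A^M\leq\exp(C\ell^2e^{-L/2})=O(1).
\]
Next, by (\ref{levy}),
\[
MB\leq\frac4q\,M\,\EE[Y^2e^{-\ell Y}]
=\frac4q\int_0^\infty\ell e^{-\ell y}M\,\EE[Y^2;Y\leq y]\,dy=O(Le^{-L}).
\]
Consequently
\[
\int e^{-\ell u}\mu_1(du)=e^{\ell w}A^M\big[(1+B/A)^M-1\big]=O(Le^{-L}).
\]

For $a$ satisfying (\ref{a}), let $H(t)=F_d(at)/F_d(a)$ and
\[
K(t)=\frac{\PP(S_d+aW\leq a(w+t))}{q^MF_d(a)}=\int H(t-u)\,(\mu_0+\mu_1)(du).
\]
We estimate $K$ at three equally spaced points, uniformly in $a$. First, by
(\ref{a}),
\[
K(1-3\delta)\geq H(1-4\delta)\,\mu_0(-\infty,\delta]\geq1/1.1-o(1).
\]
Second, once $\ell\geq\nu$, we have $H(t)\leq1+De^{\ell(t-1)}$ and
$H(t)\leq De^{\ell t}$ for all real $t$. Apply the first bound under $\mu_0$
and the second under $\mu_1$:
\[
K(1-\delta)\leq1+O(e^{-\ell\delta})+O(Le^{-L+\ell(1-\delta)})=1+o(1).
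\]
Third, keep only the event that one term of $W$ lies in $(1/2,1]$ and the
others are at most $1/2$. As the terms are nonnegative, (\ref{levy}) yields
\[
\mu_1(-\infty,1+\delta/2]\geq M\,\PP(1/2<Y\leq1)\,\mu_0(-\infty,\delta/2]
\geq n-o(1).
\]
Since $H(\delta/2)\geq4/n$, we obtain $K(1+\delta)\geq4-o(1)$.

Fix $\theta$ far enough along the sequence. Then $S_d+aW$ satisfies (\ref{d2})
with $s=a(w+1-\delta)$ and $h=2a\delta$. As $a\to0$, the point $s$, the block
$aW$ and its weights $a/x$ all tend to $0$, as required.

\medskip\noindent\emph{A $\kappa$-defect.}
For $\gamma\geq1/\lambda_d$, let $T_d=\gamma(S_d-\EE_\gamma S_d)$. By Lemma
\ref{one}(b) and (c), we have $T_d\geq-C$, $\EE_\gamma T_d^2\geq c$ and
$\EE_\gamma|T_d|^3\leq C$. By the Cauchy--Schwarz inequality,
$\EE_\gamma T_d^-=\frac12\EE_\gamma|T_d|$ is bounded below. So there is
$c_1>0$, independent of $\gamma$, such that
\[
\PP_\gamma(-1/c_1\leq T_d\leq-c_1)\geq c_1 .
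\]
Let now $Y=Y_{\theta/2}$. Then $\EE Y^2\geq\frac14\theta^2U(x)e^{-L/2}$,
whereas (\ref{peak}) gives
\[
\EE[Y^2;Y\leq L/8]\leq C\theta^2U(x/4)\leq C\theta^2U(x)e^{-3L/4}=o(\EE Y^2).
\]
Fix $N>0$, let $M=\lceil N/v(\theta/2)\rceil$, and let $W$ be the sum of $M$
independent copies of $Y$. Its variance is at least $N$. By Lemma \ref{one}(a)
and (b), $M\,\EE Y^2=O(1)$. Truncation at $L/8$ therefore gives
\[
\EE|W-\EE W|\leq\big(M\,\EE[Y^2;Y\leq L/8]\big)^{1/2}+\frac{16}{L}M\,\EE Y^2\to0 .
\]
Append $M$ weights equal to $\theta/(2\gamma)$. For the new sum, $T$ is
distributed under $\PP_\gamma$ as the independent sum $T_d+(W-\EE W)$. At the
corresponding point $r$,
\[
R(r)\geq\sqrt{2\pi N}\,c_1e^{-c_1-1/c_1}\,\PP(|W-\EE W|\leq c_1).
\]
This exceeds $2$ if we take $N$ large and then $\theta$ small. Finally let
$\gamma\to\infty$: the point $r$, the block and its weights tend to $0$. Part
II is proved.

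\subsection{Proof of Theorem \ref{gauss}}

We use two classical facts. Gaussian measures are log-concave, and linear
images of log-concave measures are log-concave (Borell, 1974). A log-concave
density $f$ on $\RR$ with mean $0$ and variance $1$ satisfies
\begin{equation}\label{LV}
\tfrac18\leq f(0)\leq1,\qquad
2^{-9|x|}\leq\frac{f(x)}{f(0)}\leq2^{9|x|}\quad(|x|\leq\tfrac19),\qquad
\int|x|^3f(x)\,dx\leq C,
\end{equation}
with $C$ absolute (Lov\'asz and Vempala, 2007, Section 5).

\paragraph{Reduction to a variance estimate.}
Since $\Vert\cdot-x_0\Vert^p$ is convex, $F$ is log-concave. It is positive on
$(0,\infty)$ because $x_0$ is in the support. Let $\zeta$ be a standard
exponential variable independent of $T$. Under $\PP_\gamma$, by (\ref{tilt}),
$T+\zeta$ has the density
\[
q(x)=e^{-x}\,\EE_\gamma[e^T;T\leq x]
=\frac{e^{-x}F(r+x/\gamma)}{e^{\gamma r}\Lambda(\gamma)} .
\]
This density is log-concave, with mean $1$ and variance $V+1$. Suppose that
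$V\to\infty$. Then (\ref{LV}) shows that $q(x)/q(1)\to1$ for each $x$, and that
$1/8\leq\sqrt{V+1}\,q(1)\leq1$. This proves (\ref{gamma}) with $\rho=1/\gamma$,
and also (\ref{const}), since $R(r)=\sqrt{2\pi V}q(0)$. Apart from the last
assertion of the theorem, it thus suffices to prove that $V\to\infty$.

Fix $d\geq2$. As the support is infinite-dimensional, there are continuous
linear forms $f_1,\dots,f_d$ such that the $\xi_i=f_i(X)$ are independent
standard normal variables. Let $e_i=\EE[\xi_iX]$ and $W=X-\sum\xi_ie_i$. Then
$f_j(e_i)=\delta_{ij}$, $f_j(W)=0$, and $W$ is independent of $\xi$.

\paragraph{The case $1<p<\infty$.}
By Chebyshev's inequality it is enough to show that
\begin{equation}\label{anti}
\sup_I\PP_\gamma(\gamma S\in I)\to0,
\end{equation}
where $I$ runs over the intervals of length $1$.

\emph{Step 1: replacing the law of $\xi$ by Lebesgue measure.} Let
$\Psi(u,w)=\Vert\sum u_ie_i+w-x_0\Vert^p$ and $u^0=(f_i(x_0))_{i\leq d}$.
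Applying the forms $f_i$ shows that $\Psi(u,W)\geq c|u-u^0|^p$. We may
therefore define a probability $Q_\gamma$ proportional to
$e^{-\gamma\Psi(u,w)}\,du\,\PP_W(dw)$. The essential infimum of $\Psi$ is $0$,
so $\Psi\to0$ and $u\to u^0$ in $Q_\gamma$-probability. The law of $(\xi,W)$
under $\PP_\gamma$ has density $\phi_d(u)/\int\phi_d\,dQ_\gamma$ with respect
to $Q_\gamma$, where $\phi_d$ is the standard normal density. Since $\phi_d$ is
bounded, continuous and positive, the total variation distance between the two
laws tends to $0$. It now suffices to bound $Q_\gamma(\gamma\Psi\in I)$,
uniformly in $\gamma$ and $I$, by a quantity which tends to $0$ as
$d\to\infty$.

\emph{Step 2: regularity along rays.} For fixed $w$, the function
$\Psi(\cdot,w)$ is $C^1$, strictly convex and coercive. Let $u^*$ be its
minimizer and write $u=u^*+\tau\omega$, with $\tau>0$ and $|\omega|=1$. Given
$(w,\omega)$, the density $k$ of $\tau$ under $Q_\gamma$ is proportional to
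$\tau^{d-1}e^{-\chi(\tau)}$, where
$\chi(\tau)=\gamma\Psi(u^*+\tau\omega,w)$. Put $y=\sum u_i^*e_i+w-x_0$,
$b=\sum\omega_ie_i$ and $J(z)=|z|^{p-1}\sgn z$. As $\chi'(0)=0$,
\[
\chi'(\tau)=\gamma p\int\big(J(y+\tau b)-J(y)\big)\,b\,dm .
\]
Set $j(z)=|J(1+z)-1|$. The integrand equals $|b||y|^{p-1}j(\tau b/y)$ where
$y\neq0$, and $\tau^{p-1}|b|^p$ where $y=0$. The function $j$ is continuous and
positive away from $0$. It is equivalent to $(p-1)|z|$ at $0$ and to
$|z|^{p-1}$ at infinity. So $s\mapsto\log j(\pm e^s)$ is uniformly continuous
on $\RR$. Consequently
\[
\Omega(t)=\max\Big(t^{p-1},\ \sup_{z\neq0}\frac{j(tz)}{j(z)}\Big),\qquad t\geq1,
\]
is finite, nondecreasing, and tends to $1$ as $t\downarrow1$. It depends only
on $p$, and
\begin{equation}\label{ray}
\chi'(t\tau)\leq\Omega(t)\,\chi'(\tau)\qquad(t\geq1,\ \tau>0).
\end{equation}

\emph{Step 3: anticoncentration.} Rescale $\tau$ so that the mode of $k$ is $1$,
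that is, $\chi'(1)=d-1$. This preserves (\ref{ray}). Fix $A>0$. On
$[1,1+A/d]$,
\[
(\log k)'\geq-(d-1)\big[\Omega(1+A/d)-(1+A/d)^{-1}\big]=-o(d).
\]
For $d$ large in terms of $A$ and $p$, we get $k\geq k(1)/2$ on this interval.
Hence $\max k=k(1)\leq2d/A$. For $\tau\leq1/2$, the convexity of $\chi$ gives
\[
k(\tau)\leq k(1)(\tau e^{1-\tau})^{d-1}\leq k(1)(\sqrt e/2)^{d-1}.
\]
For $\tau\geq1/2$, (\ref{ray}) gives $\chi'(\tau)\geq(d-1)/\Omega(2)$. Thus,
for large $d$,
\[
\int_{\{\chi\in I\}}k(\tau)\,d\tau
\leq\frac{2d}{A}\Big[(\sqrt e/2)^{d-1}+\frac{\Omega(2)}{d-1}\Big]
\leq\frac{3\,\Omega(2)}{A}.
\]
Integrate over $(w,\omega)$. Since $A$ is arbitrary, (\ref{anti}) follows.

\paragraph{The case $p=1$, $x_0=0$.}
Inequality (\ref{ray}) is no longer available. We use instead the
representation of $e^{-|x|}$ as a Gaussian mixture, a device exploited in
convex geometry by Eskenazis, Nayar and Tkocz (2018), among others.

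\begin{lemma}\label{l1}
Let $a_1,\dots,a_N$ be nonzero vectors of $\RR^n$ and
$\Psi(g)=\sum_j|\langle a_j,g\rangle|$. Let $Q$ be the probability with density
proportional to $e^{-|g|^2/2-\Psi(g)}$, and $\Sigma$ its covariance matrix.
Then, for an absolute constant $c>0$,
\[
\VV_Q\Psi\geq c\operatorname{tr}\big[(I-\Sigma)^2\big].
\]
\end{lemma}

\begin{proof}
Write $X_j=\langle a_j,g\rangle$. We have $e^{-|x|}=\EE e^{-\tau x^2/2}$ when
$1/\tau$ is a squared standard normal variable. Applying this to each $X_j$
shows that $Q$ is a mixture of centered nondegenerate Gaussian laws. Given the
mixing variable, let $s_j$ be the standard deviation of $X_j$, and $r_{jk}$ the
correlation of $X_j$ and $X_k$. Expectations below refer to this representation
of $Q$.

The conditional covariance of $|X_j|$ and $|X_k|$ is
\[
\frac2\pi s_js_k\Big(\sqrt{1-r_{jk}^2}+r_{jk}\arcsin r_{jk}-1\Big)
\geq\frac1\pi s_js_kr_{jk}^2 .
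\]
The variance is at least the mean conditional variance, so
\begin{equation}\label{varlow}
\VV_Q\Psi\geq\frac1\pi\sum_{j,k}\EE[s_js_kr_{jk}^2].
\end{equation}
Integration by parts gives $I-\Sigma=\sum_j\EE[g\sgn X_j]\,a_j^{\top}$. Hence
\[
\operatorname{tr}\big[(I-\Sigma)^2\big]
=\sum_{j,k}\EE[X_j\sgn X_k]\,\EE[X_k\sgn X_j]
=\frac2\pi\sum_{j,k}\EE[s_jr_{jk}]\,\EE[s_kr_{jk}].
\]
By the Cauchy--Schwarz inequality, the $(j,k)$ term of the last sum is at most
\[
\EE[s_js_kr_{jk}^2]\,\big(\EE[s_j/s_k]\,\EE[s_k/s_j]\big)^{1/2}.
\]
In view of (\ref{varlow}), it remains to bound the last factor by an absolute
constant. This factor is unchanged if $X_j$ and $X_k$ are rescaled, so we may
suppose that both have variance $1$. The density
$f(x)=\EE[s_j^{-1}\phi_1(x/s_j)]$ of $X_j$ is even and log-concave. By
(\ref{LV}), $\EE s_j^3\leq C$, and $f(0)-f(x)\leq9x$ for all $x>0$. But
\[
f(0)-f(x)\geq\big(\phi_1(0)-\phi_1(1)\big)\,x^{-1}\,\PP(s_j\leq x).
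\]
Hence $\PP(s_j\leq x)\leq Cx^2$ and $\EE s_j^{-3/2}\leq C$. The same bounds
hold for $s_k$, and H\"older's inequality with exponents $3$ and $3/2$
concludes the proof.
\end{proof}

Since $L^1(m)$ is separable, there are finite families $\mathcal A_n$ of
disjoint sets such that $\Vert x\Vert_{(n)}=\sum_{A\in\mathcal A_n}|\int_Ax\,dm|$
tends to $\Vert x\Vert$ for every $x$. The variables $\gamma\int_AX\,dm$,
$A\in\mathcal A_n$, are linear forms of a finite standard normal vector whose
first coordinates are $\xi_1,\dots,\xi_d$. Apply Lemma \ref{l1} to
$\Psi=\gamma\Vert X\Vert_{(n)}$, keep only the first $d$ diagonal entries of
the symmetric matrix $I-\Sigma$, and let $n\to\infty$. Dominated convergence
gives
\[
V\geq c\sum_{i\leq d}\big(1-\EE_\gamma\xi_i^2\big)^2 .
\]
As $\gamma\to\infty$, $\EE_\gamma\xi_i^2\leq\Vert f_i\Vert^2\EE_\gamma S^2\to0$.
So $\liminf V\geq cd$ for every $d$, and $V\to\infty$.

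\paragraph{The last assertion.}
Let $p=2$ and diagonalize the covariance, with eigenvalues $\lambda_j$. Under
$\PP_\gamma$, the variable $\gamma S$ has the law of $\sum(m_j+s_jg_j)^2$. Here
the $g_j$ are independent standard normal, the $m_j$ are real numbers, and
$s_j^2=\gamma\lambda_j/(1+2\gamma\lambda_j)\leq1/2$. The $j$th term has
variance $2s_j^4+4m_j^2s_j^2$ and characteristic function
\[
(1-2its_j^2)^{-1/2}\exp\frac{itm_j^2}{1-2its_j^2}.
\]
It follows that $|(\log\varphi)'''|\leq3V$ and
$|\varphi(t)|\leq\exp\big(-Vt^2/(2+2t^2)\big)$. As $V\to\infty$, dominated
convergence gives (\ref{fourier}), and Lemma \ref{llt} applies. Theorem
\ref{gauss} is proved.

\subsection{Proof of Proposition \ref{counter}}

We use Lemma \ref{glide}. Each step adds an independent Gaussian term to $X$
and a deterministic term to $x_0$. Both can be taken arbitrarily small, so both
series can be made to converge in norm. The letters $g$, $g_k$ denote
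independent standard normal variables.

\medskip\noindent(i) Let $\epsilon_k$ be the Rademacher functions. We take
$X=\sum s_kg_k\epsilon_k$ and $x_0=\sum a_k\epsilon_k$ with $s_k,a_k>0$, so that
$x_0$ is in the support. Let $y=\sum_{i<k}(s_ig_i-a_i)\epsilon_i$. For any
$a_k>0$,
\[
\Vert y-a_k\epsilon_k\Vert_1=\int_0^1\max(|y(t)|,a_k)\,dt .
\]
This variable is at least $a_k$, and equals $a_k$ with positive probability. It
therefore satisfies (\ref{d3}) at $s=a_k$. The defect persists for $s_k>0$
small enough.

\medskip\noindent(ii) We use independent coordinates, a classical source of
examples for Gaussian norms (Hoffmann-J{\o}rgensen, Shepp and Dudley, 1979).
Let $S_d$ be the supremum norm of the coordinates already chosen, and let $a>0$
be small. Append $M$ coordinates $ag_j/\sqrt{2\log M}$. As $M\to\infty$, the
new norm tends in probability to $\max(S_d,a)$, which satisfies (\ref{d3}) at
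$s=a$. So the new norm has a defect near $a$ when $M$ is large.

\medskip\noindent(iii) Suppose that the first $d$ coordinates of $X$ form a
nondegenerate Gaussian vector, and let $S_d$ be their contribution to $S$. As
$\gamma\to\infty$, a change of scale shows that $\gamma S_d$ converges under
$\PP_\gamma$, in law and with all moments, to a Gamma variable $\zeta$ of shape
$d/p$. Append to $X-x_0$ the two coordinates
\[
\gamma^{-1/p}\alpha\,(g+A),\qquad\gamma^{-1/p}\beta\,(g+B),
\]
where $A,B,\beta>0$ and $\alpha$ is defined by $p\alpha^pA^{p-1}=B$. We compute
$R(r)$ for the new variable $S$ at $r=\EE_\gamma S$, letting $\gamma$, $A$, $B$
and $\beta$ tend to infinity in this order.

The first limit replaces $\gamma S_d$ by $\zeta$. As $A\to\infty$, the quantity
$\alpha^p(|g+A|^p-A^p)$ tends to $Bg$. It stays between $Bg$ and
$C_B(|g|+|g|^p)$, so dominated convergence applies. In the limit, $y=g+B$ has
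the even density $f_\beta$ proportional to $\exp(-y^2/2-|\beta y|^p)$, and
\[
T=By+|\beta y|^p+\zeta',\qquad \zeta'=\zeta-\EE\zeta-\EE|\beta y|^p .
\]
Both limit laws are continuous and the variances converge, so $R(r)$ converges
at each of these two stages.

Let $B\to\infty$. Then $V\sim B^2\EE y^2$ and $\PP(|y|>\log B)=o(1/B)$. On
$\{|y|\leq\log B\}$ we have $|\beta y|^p\leq B|y|/2$ for large $B$. The
substitution $z=By$ and dominated convergence give
\[
B\,\EE[e^T;T\leq0]\to f_\beta(0)\,\EE\int_{z\leq-\zeta'}e^{z+\zeta'}dz=f_\beta(0).
\]
Thus $R(r)^2\to2\pi f_\beta(0)^2\,\EE y^2$. This expression is invariant under
scaling of $y$. As $\beta\to\infty$, it therefore tends to its value for the
density proportional to $e^{-|y|^p}$, which is
\[
\kappa_p=\frac{\pi\,\Gamma(1+3/p)}{6\,\Gamma(1+1/p)^3}.
\]
Because $\Gamma'/\Gamma$ is increasing, $\kappa_p$ is strictly increasing in
$1/p$. Since $\kappa_2=1$, we have $\kappa_p\neq1$ for $p\neq2$.

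Choose $\beta$, then $B$, then $A$, then $\gamma$ large. We obtain a
$\kappa$-defect, with $\kappa>1$ depending only on $p$. Both the point $r$ and
the two new coordinates are as small as we wish. Finally add a small
independent Gaussian noise to the new coordinates. This keeps the defect and
makes the vector nondegenerate, so the induction can proceed. The support of
the resulting $X$ is all of $l_p$, and hence contains $x_0$. The proposition is
proved.

\end{document}
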